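\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\bb}{\mathfrak b}
\newcommand{\w}{\mathsf w}
\newcommand{\M}{\mathrm M}
\newcommand{\Sq}{\mathrm S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sobolev bounds for multilinear paraproducts]{Sobolev bounds for
multilinear paraproducts:\\ a short proof and the sharp exponent}
\author{Claude}
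\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Plinio, Green and Wick estimate multilinear paraproducts and their adjoints
on Sobolev spaces by Triebel-Lizorkin type norms of the symbol. We give a short
proof, resting on one pointwise inequality and a Carleson embedding, with no
sparse domination and no interpolation. The argument also finds the critical
integrability exponent for the symbol. When this exponent is smaller than the
one originally stated, the theorem is improved. When it is larger, an explicit
example shows that the original statement fails.
\end{abstract}
\maketitle

\section{Introduction}

Paraproducts, which go back to Coifman-Meyer \cite{CM} and Bony \cite{B}, are
what remains of a Calder\'on-Zygmund operator once its cancellative part is
removed. They are bounded on Lebesgue spaces when the symbol lies in
$\mathrm{BMO}$. On Sobolev spaces, smoothness of the arguments can make up for a
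rougher symbol. Di Plinio, Green and Wick quantified this effect in
\cite{DGWlin} for linear paraproducts and in \cite{DGW} for multilinear ones.
This note gives a short proof of the main theorem of \cite{DGW}, and corrects
its statement.

Let us describe the results, leaving the definitions to Section \ref{s:prelim}.
For the paraproduct
\[
\Pi_\bb(f_1,\dots,f_m)=\sum_{Q\in\D}|Q|\,b_Q\,\zeta_Q(f_1,\dots,f_m)\,\beta_Q,
\]
\cite[Theorem 1]{DGW} consists of the estimate
\begin{equation}\label{e:intro}
\Big\|\Pi_\bb:\prod_{i=1}^m W^{n_i,p_i}\to W^{\kappa,r}\Big\|
\lesssim\|\bb\|_{\dot F^{\kappa,-n}_{s,2}},
\qquad n=\sum_{i=1}^m n_i,\quad \frac1r=\sum_{i=1}^m\frac1{p_i},
\end{equation}
for all $s>\pi$, where $n/\pi=\sum_i n_i/p_i$, and of two companion estimates
for the adjoints. The proof there nests two stopping time constructions,
subtracts Taylor polynomials at each generation, and passes to a limit. This
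gives a sparse bound in which all derivatives fall on one function, and the
general case is deduced by interpolation.

Our Theorem \ref{t:main}, in Section \ref{s:main}, is proved by separating the
functions instead. The square function of the coefficients
$b_Q\zeta_Q(f_1,\dots,f_m)$ is dominated \emph{pointwise} by a product of $m$
factors; see \eqref{e:factor}. The $i$-th factor involves only $f_i$ and the
power $n_i/n$ of the local square functions of the symbol. Each factor is
estimated by a Carleson embedding, and H\"older's inequality ends the proof. The
whole argument for this square function is in Lemmas \ref{l:carl} and
\ref{l:poinc} and \S\ref{ss:key}, and it covers $r\le1$ without change.

The exponent that comes out is not $\pi$ but
\[
\sigma=\frac1n\min\Big\{d,\ \max_i n_ip_i\Big\},
\]
and Section \ref{s:sharp} shows that \eqref{e:intro} fails for $1<s<\sigma$. We
have $\sigma\le\pi$ if, for instance, only one $n_i$ is nonzero or all $p_i$ are
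equal. However, $d=9$, $\kappa=0$, $(n_1,n_2)=(1,1)$, $(p_1,p_2)=(2,8)$ gives
$\pi=16/5$ and $\sigma=4$. \emph{Thus \cite[Theorem 1]{DGW} is not true as
printed.} The step at fault is the interpolation: in this example one of the
endpoint symbol spaces, $\dot F^{0,-2}_{8+\ep,2}$, is $\{0\}$. A smaller
correction is that for $\kappa>n$ the target space must be homogeneous.
Corollary \ref{c:compare} settles the matter for all three estimates: each true
case of the printed theorem follows from Theorem \ref{t:main}, and each
remaining case is disproved. We quote \cite{DGW} from its arXiv version.

The ingredients have a long history. For $m=1$, our key Proposition \ref{p:key}
is a discrete form of the Fefferman-Phong inequality \cite{F,ChF}. Related
inequalities for multilinear fractional integrals are in \cite{GM,HKST}. The
level set arguments in Lemmas \ref{l:synth} and \ref{l:carl} are those used for
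atomic decompositions, as in \cite{CF,FJ}. Lemma \ref{l:prim} is Sobolev's
integral representation, and takes the place of the anti-integration by parts in
\cite{DGW}. Linear paraproducts are studied through pointwise square function
bounds on Hardy spaces in \cite{Sh}, and through a capacitary Carleson embedding
on dyadic Sobolev spaces in \cite{FMS}. For recent work on sparse domination in
the Sobolev setting, see \cite{DP}; no sparse bound is used or recovered here.
What we add is the factorization \eqref{e:factor} and the resulting sharp
exponent.

\subsection*{Notational conventions}
We write $\D$ for the dyadic cubes of $\R^d$, $\D(Q)$ for those contained in
$Q$, $\ell(Q)$ for the sidelength, and $\w Q$ for the concentric dilate. Note
that $R\subset Q$ implies $\w R\subset\w Q$ when $\w\ge1$. We set
$\avg f_{p,Q}=|Q|^{-1/p}\|\one_Qf\|_p$ and $\avg f_Q=\avg f_{1,Q}$, and $\M$ is
the uncentered maximal operator over cubes. Pairings are bilinear,
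$\psi(f)=\avg{\psi,f}=\int\psi f$, and
$\zeta(\vec f\,)=\int\zeta\cdot(f_1\otimes\dots\otimes f_m)$ for
$\vec f=(f_1,\dots,f_m)$.

For $N\ge0$ and $0<r\le\infty$, let $\|u\|_{\dot W^{N,r}}=\|\nabla^Nu\|_r$ and
$\|u\|_{W^{N,r}}=\sum_{i\le N}\|\nabla^iu\|_r$. Negative orders are defined by
duality, \emph{and so are used only when $r\ge1$}; for $r<1$ see Remark
\ref{r:small}. Precisely, $\|u\|_{\dot W^{-N,r}}$ is the supremum of
$|\avg{u,g}|$ over $g\in W^{N,r'}$ with $\|g\|_{\dot W^{N,r'}}\le1$, and
likewise without the dots. Operator norms on $\prod\dot W^{n_i,p_i}$ are
computed on functions $f_i\in W^{n_i,p_i}$. Implied constants depend only on
$d,m,k,\w$, the exponents, and the normalization of the wavelets.

\section{Wavelet classes, symbol norms}\label{s:prelim}

Fix an integer $k\ge1$ and $\w\ge1$. Let $\Phi^N_m(Q)$ consist of the functions
$\zeta$ on $\R^{dm}$, supported in $(\w Q)^m$, with
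$\|\partial^\alpha\zeta\|_\infty\le|Q|^{-m}\ell(Q)^{-|\alpha|}$ for
$|\alpha|\le N$. Let $\Psi^N(Q)$ consist of those $\psi\in\Phi^N_1(Q)$ which
annihilate all polynomials of degree less than $N$. Up to constants, these are
the compactly supported classes of \cite{DGW}.

\begin{definition}[Paraproducts]
Fix $\beta_Q\in\Psi^{k+1}(Q)$ and $\zeta_Q\in\Phi^{k+1}_m(Q)$ for $Q\in\D$. For
a sequence $\bb=\{b_Q\}$, define $\Pi_\bb$ as in the introduction, and its
adjoints by
\begin{equation}\label{e:adj}
\avg{\Pi^{\star,j}_\bb(\vec f\,),g}
=\avg{\Pi_\bb(f_1,\dots,f_{j-1},g,f_{j+1},\dots,f_m),f_j}.
\end{equation}
\end{definition}

\subsection{Norms of the symbol}
For a sequence $a=\{a_Q\}$, $q\in\{1,2\}$, $\nu\ge0$ and $0<s\le\infty$, put
\begin{gather*}
\Sq_qa=\Big(\sum_{R\in\D}|a_R|^q\one_R\Big)^{1/q},\qquad
\Sq_{q,Q}a=\Big(\sum_{R\in\D(Q)}|a_R|^q\one_R\Big)^{1/q},\\
[a]_{\nu,s,q}=\sup_{Q\in\D}\ell(Q)^\nu\avg{\Sq_{q,Q}a}_{s,Q},\qquad
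\|\bb\|_{\dot f^{\mu,-\nu}_s}=\big[\{\ell(Q)^{-\mu}b_Q\}\big]_{\nu,s,2}.
\end{gather*}
In \cite{DGW}, $\bb$ is identified with $\sum_Q|Q|b_Q\varphi_Q$, where
$\varphi_Q\in C\Psi^{k+1}(Q)$ and the $\sqrt{|Q|}\varphi_Q$ are orthonormal
wavelets. The norm $\|\bb\|_{\dot F^{\mu,-\nu}_{s,2}}$ used there is
$\|\bb^*\|_{\dot f^{\mu,-\nu}_s}$, where
$b^*_Q=\sup\{|\psi(\bb)|:\psi\in\Psi^{k+1}(Q)\}$. Since $b_Q=\varphi_Q(\bb)$,
\begin{equation}\label{e:fF}
\|\bb\|_{\dot f^{\mu,-\nu}_s}\lesssim\|\bb\|_{\dot F^{\mu,-\nu}_{s,2}}.
\end{equation}
We prove the estimates with the smaller norm and the counterexamples with the
larger one.

For $R\subset Q$ we have $|a_R||R|^{1/s}\le[a]_{\nu,s,q}\,\ell(Q)^{d/s-\nu}$.
Letting $Q$ grow, we see that
\begin{equation}\label{e:void}
\nu>0,\quad \nu s>d,\quad [a]_{\nu,s,q}<\infty\quad\Longrightarrow\quad a=0.
\end{equation}
For $\nu=0$ the exponent $s$ is immaterial, by the John-Nirenberg inequality for
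sequences \cite[Corollary 5.7]{FJ}:
\begin{equation}\label{e:JN}
[a]_{0,s,q}\sim[a]_{0,t,q},\qquad 0<s,t<\infty.
\end{equation}

\subsection{Square function estimates}
We use the Littlewood-Paley inequality in the following form, see
\cite[Theorem 3.7]{FJ} or \cite{W}: for any choice of $\psi_Q\in\Psi^1(Q)$,
\begin{equation}\label{e:LP}
\big\|\Sq_2\{\psi_Q(f)\}\big\|_p\lesssim\|f\|_p,\qquad 1<p<\infty.
\end{equation}
Together with \eqref{e:JN}, the maximal theorem and Poincar\'e's inequality,
this is all that the proof of Theorem \ref{t:main} takes from the literature.
The next lemma is standard, and we prove it for completeness.

\begin{lemma}\label{l:synth}
Let $c$ be finitely supported and $\psi_Q\in\Psi^1(Q)$. Then
\begin{align}
\Big\|\sum_Q|Q|c_Q\psi_Q\Big\|_r&\lesssim\|\Sq_2c\|_r,
&&0<r<\infty,\label{e:syn2}\\
\Big\|\sum_Qc_Q\one_{\w Q}\Big\|_r&\lesssim\|\Sq_1c\|_r,
&&0<r\le1.\label{e:syn1}
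\end{align}
\end{lemma}

\begin{proof}
For $r>1$, \eqref{e:syn2} is the dual of \eqref{e:LP}. Let $r\le1$, and let
$(u_Q,q)$ be $(|Q|\psi_Q,2)$ or $(\one_{\w Q},1)$. In both cases
$\|\sum c_Qu_Q\|_q^q\lesssim\sum|Q||c_Q|^q$ for every $c$. Set
$\Omega_i=\{\Sq_qc>2^i\}$. Put a cube with $c_Q\ne0$ in $\mathcal Q_i$ if $i$ is
the largest integer with $|Q\cap\Omega_i|>|Q|/2$. By the maximal theorem,
$U_i=\bigcup_{Q\in\mathcal Q_i}\w Q$ has measure $\lesssim|\Omega_i|$, so
\[
\sum_{Q\in\mathcal Q_i}|Q||c_Q|^q
\le2\int_{U_i\setminus\Omega_{i+1}}(\Sq_qc)^q\lesssim2^{iq}|\Omega_i|.
\]
H\"older's inequality on $U_i$ gives
$\|\sum_{Q\in\mathcal Q_i}c_Qu_Q\|_r^r\lesssim2^{ir}|\Omega_i|$. Now sum over
$i$.
\end{proof}

\subsection{A Carleson embedding}

\begin{lemma}\label{l:carl}
Let $0<p<t<\infty$. For $Q\in\D$, let $h_Q\ge0$ be a function vanishing off $Q$,
and suppose that $\avg{\sum_{R\in\D(Q)}h_R}_{t,Q}\le1$ for all $Q$. Then, for
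every $F\ge0$ in $L^p$,
\[
\Big\|\sum_{Q\in\D}h_Q\inf_QF\Big\|_p\lesssim\|F\|_p.
\]
\end{lemma}

\begin{proof}
For $i\in\mathbb Z$, let $H_i$ be the sum of the $h_Q$ with $\inf_QF>2^i$. These
cubes lie in $\{F>2^i\}$, a set of finite measure. The hypothesis, applied to
the maximal ones, gives $\int H_i^t\le|\{F>2^i\}|$. Hence
$G=\sum_i2^{ip}H_i^t$ satisfies $\int G\lesssim\|F\|_p^p$. Since $H_i$ vanishes
where $F\le2^i$, at every point
\[
\sum_Qh_Q\inf_QF\le\sum_{i:\,2^i<F}2^iH_i
\le G^{1/t}\sum_{i:\,2^i<F}2^{i(1-p/t)}\lesssim G^{1/t}F^{1-p/t}.
\]
By H\"older's inequality, the integral of the $p$-th power of the right side is
at most $(\int G)^{p/t}(\int F^p)^{1-p/t}\lesssim\|F\|_p^p$.
\end{proof}

\subsection{Passing to derivatives}
The first lemma below is for averages, the second for wavelet coefficients.

\begin{lemma}\label{l:poinc}
If $N\ge1$, $1\le p<\infty$, $f\in W^{N,p}$ and $R\in\D$, then
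\[
\avg f_{\w R}\lesssim\sum_{Q\in\D:\,Q\supset R}\ell(Q)^N\avg{\nabla^Nf}_{\w Q}.
\]
\end{lemma}

\begin{proof}
Let $\hat R$ be the parent of $R$. Poincar\'e's inequality on $\w\hat R$ gives
\[
\avg f_{\w R}\le\avg f_{\w\hat R}+C\ell(\hat R)\avg{\nabla f}_{\w\hat R}.
\]
Iterate, noting that $\avg f_{\w Q}\le|\w Q|^{-1/p}\|f\|_p\to0$ as $Q$ grows.
This is the case $N=1$. To go from $N-1$ to $N$, apply it to $\nabla^{N-1}f$ and
use $\sum_{P:\,R\subset P\subset Q}\ell(P)^{N-1}\le2\ell(Q)^{N-1}$.
\end{proof}

\begin{lemma}\label{l:prim}
Let $\beta\in\Psi^{k+1}(Q)$ and $0\le N\le k$. There are
$\beta^\alpha\in C\Psi^1(Q)$, $|\alpha|=N$, with
\[
\beta(g)=\ell(Q)^N\sum_{|\alpha|=N}\beta^\alpha(\partial^\alpha g),
\qquad g\in W^{N,1}_{\mathrm{loc}}.
\]
\end{lemma}

\begin{proof}
We may assume that $N\ge1$, $\ell(Q)=1$ and $g$ is smooth. Fix
$\theta\in C_c^\infty(Q)$ with $\int\theta=1$. Expand $g(x)$ about $y$ by
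Taylor's formula, with integral remainder of order $N$, and integrate against
$\beta(x)\theta(y)$. The polynomial part drops out. The substitution $h=x-y$,
$z=y+\tau h$ in the remainder gives the identity, with
\[
\beta^\alpha(z)=\frac N{\alpha!}\int_0^1(1-\tau)^{N-1}\int_{\R^d}
\beta\big(z+(1-\tau)h\big)\,\theta(z-\tau h)\,h^\alpha\,dh\,d\tau.
\]
Only $|h|\lesssim1$ contributes, so $\beta^\alpha$ is bounded and Lipschitz. It
is supported in $\w Q$ by convexity. Its integral is a multiple of
$\iint\beta(x)\theta(y)(x-y)^\alpha\,dx\,dy$, which is zero because $N\le k$.
\end{proof}

\section{Sobolev estimates for paraproducts and their adjoints}\label{s:main}

Given a list of pairs $(n_i,p_i)$, define its \emph{threshold} to be
\begin{equation}\label{e:thr}
\frac{\min\{d,\ \max_in_ip_i\}}{\sum_in_i},
\end{equation}
where $0\cdot\infty=0$, and the threshold is $0$ if no $n_i$ is positive. Below,
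$\sigma$ is the threshold of $(n_1,p_1),\dots,(n_m,p_m)$. Deleting the $j$-th
pair gives the threshold $\sigma^j_+$, and replacing it by $(\kappa,r')$ gives
$\sigma^j_-$.

\begin{theorem}\label{t:main}
Let $\kappa\in\mathbb Z$ with $|\kappa|\le k$, let
$n_1,\dots,n_m\in\{0,\dots,k\}$ have sum $n$, and let $1<p_1,\dots,p_m\le\infty$
satisfy $1/r=\sum_i1/p_i>0$. Then
\begin{equation}\label{e:I}
\Big\|\Pi_\bb:\prod_i\dot W^{n_i,p_i}\to\dot W^{\kappa,r}\Big\|
\lesssim\|\bb\|_{\dot f^{\kappa,-n}_s},\qquad s>\sigma.
\end{equation}
For $\kappa\ge0$ and $1\le j\le m$, also
\begin{align}
\Big\|\Pi^{\star,j}_\bb:\prod_i\dot W^{n_i,p_i}\to\dot W^{\kappa,r}\Big\|
&\lesssim\|\bb\|_{\dot f^{\kappa-n_j,\,n_j-n}_s},&&s>\sigma^j_+,\label{e:II}\\
\Big\|\Pi^{\star,j}_\bb:\prod_i\dot W^{n_i,p_i}\to\dot W^{-\kappa,r}\Big\|
&\lesssim\|\bb\|_{\dot f^{-n_j,\,n_j-n-\kappa}_s},&&s>\sigma^j_-.\label{e:III}
\end{align}
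Each estimate also holds with inhomogeneous Sobolev spaces on both sides,
provided the order of the target space is at most $n$.
\end{theorem}

To discuss the three estimates together, write $\lambda$ for the order of the
target, $\dot f^{\mu,-\nu}_s$ for the symbol space, and $\sigma_*$ for the
threshold. In each case $\nu$ is the denominator in \eqref{e:thr}, and
\begin{equation}\label{e:rel}
\mu-\nu=\lambda-n,\qquad|\mu|\le k.
\end{equation}
The estimates of \cite[Theorem 1]{DGW} have inhomogeneous Sobolev spaces and the
norm $\dot F^{\mu,-\nu}_{\pi_*+\ep,2}$, for every $\ep>0$. Here $\pi_*\ge1$ is
defined by setting $\nu/\pi_*$ equal to, respectively,
\[
\sum_i\frac{n_i}{p_i},\qquad\sum_{i\ne j}\frac{n_i}{p_i},\qquad
\kappa+\sum_{i\ne j}\frac{n_i-\kappa}{p_i}.
\]
If $\nu=0$ these formulas do not determine $\pi_*$, and by \eqref{e:JN} we may
take $\pi_*=1$. If $\nu\pi_*\ge d$, the estimate is trivially true by
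\eqref{e:void}. All other cases are decided as follows.

\begin{cor}\label{c:compare}
Suppose $\nu\pi_*<d$. The corresponding estimate of \cite[Theorem 1]{DGW} holds
for all $\ep>0$ and all paraproducts if and only if $\pi_*\ge\sigma_*$ and
$\lambda\le n$. With a homogeneous target, it holds if and only if
$\pi_*\ge\sigma_*$.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{t:main} and \eqref{e:fF}. Necessity is Proposition
\ref{p:sharp}, with $s=\pi_*+\ep$ and $\ep$ small.
\end{proof}

\begin{remark}\label{r:small}
Spaces of negative order with $r<1$ are not defined in \cite{DGW}, where the
target is reached by duality. Even so, the proof of \eqref{e:I} applies for all
$r>0$ and $\kappa<0$. It writes $\Pi_\bb(\vec f\,)$ as a sum of derivatives of
order $|\kappa|$ of explicit functions with the required $L^r$ bound. It also
gives \eqref{e:coef}, which by the molecular estimate \cite[Theorem 3.5]{FJ}
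yields \eqref{e:I} with the Hardy-Sobolev target $\dot F^\kappa_{r,2}$, as soon
as the $\beta_Q$ are molecules for that space, that is, $d/r<d+k+1+\kappa$.
Estimate \eqref{e:III} with $\kappa\ge1$ has no such extension; see Remark
\ref{r:last}.
\end{remark}

\subsection{Proof of Theorem \ref{t:main}}
Everything follows from one inequality, proved in \S\ref{ss:key}.

\begin{proposition}\label{p:key}
With $n_i,p_i,n,r$ as in Theorem \ref{t:main}, let $\sigma<s<\infty$ and
$q\in\{1,2\}$. For every sequence $a$ and all $f_i\in W^{n_i,p_i}$,
\[
\Big\|\Sq_q\Big\{a_Q\prod_i\avg{f_i}_{\w Q}\Big\}\Big\|_r
\lesssim[a]_{\nu,s,q}\prod_i\|\nabla^{n_i}f_i\|_{p_i},\qquad\nu=n.
\]
\end{proposition}

We may assume $s<\infty$, since the symbol norms increase with $s$. We may also
assume that $\bb$ is finitely supported. Indeed, each argument below controls
the series, or its pairing with a test function, by a finite quantity
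$\|\Sq_qc\|_t$ with $t<\infty$, where $c_Q$ is $b_Q$ times a factor independent
of $\bb$. The tails therefore tend to zero by dominated convergence.

\subsubsection*{Proof of \eqref{e:I}}
Let $c_Q=\ell(Q)^{-\kappa}b_Q\zeta_Q(\vec f\,)$. The only property of $\zeta_Q$
we need is
\begin{equation}\label{e:size}
|\zeta_Q(\vec f\,)|\lesssim\prod_i\avg{f_i}_{\w Q}.
\end{equation}
By Proposition \ref{p:key},
\begin{equation}\label{e:coef}
\|\Sq_2c\|_r\lesssim\|\bb\|_{\dot f^{\kappa,-n}_s}\prod_i\|\nabla^{n_i}f_i\|_{p_i}.
\end{equation}
For $|\alpha|=|\kappa|$, let $\psi^\alpha_Q=\ell(Q)^\kappa\partial^\alpha\beta_Q$
if $\kappa\ge0$, and let $\psi^\alpha_Q=\beta^\alpha_Q$ be given by Lemma
\ref{l:prim} if $\kappa<0$. In both cases $\psi^\alpha_Q\in C\Psi^1(Q)$, so
$u_\alpha=\sum_Q|Q|c_Q\psi^\alpha_Q$ satisfies
$\|u_\alpha\|_r\lesssim\|\Sq_2c\|_r$ by \eqref{e:syn2}. This proves \eqref{e:I},
because
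\[
\partial^\alpha\Pi_\bb(\vec f\,)=u_\alpha\quad(\kappa\ge0),\qquad
\avg{\Pi_\bb(\vec f\,),g}=\sum_{|\alpha|=|\kappa|}\avg{u_\alpha,\partial^\alpha g}
\quad(\kappa<0).
\]

\subsubsection*{Proof of \eqref{e:III}}
The case $\kappa=0$ is \eqref{e:II}. Otherwise $r\ge1$ and
$1/p_j'=1/r'+\sum_{i\ne j}1/p_i$. By \eqref{e:adj}, the claim is \eqref{e:I}
with $g\in\dot W^{\kappa,r'}$ as the $j$-th argument and with target
$\dot W^{-n_j,p_j'}$.

\subsubsection*{Proof of \eqref{e:II}}
Let $|\alpha|=\kappa$. For $r>1$ we again use duality. The pairing
$\avg{\partial^\alpha\Pi^{\star,j}_\bb(\vec f\,),g}$ is the right side of
\eqref{e:adj} with $b_Q$ replaced by $\ell(Q)^{-\kappa}b_Q$, and $\zeta_Q$ by
$\ell(Q)^\kappa\partial^\alpha_{x_j}\zeta_Q$. These kernels still obey
\eqref{e:size}. So \eqref{e:I} applies, with $g\in L^{r'}$ as the $j$-th
argument and with target $\dot W^{-n_j,p_j'}$.

Let $r\le1$, so that $1/\rho=\sum_{i\ne j}1/p_i$ is positive. Put
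\[
a_Q=\ell(Q)^{n_j-\kappa}|b_Q|,\qquad e_Q=\ell(Q)^{-n_j}|\beta_Q(f_j)|,\qquad
v_Q=\prod_{i\ne j}\avg{f_i}_{\w Q}.
\]
The symbol norm in \eqref{e:II} is $[a]_{\nu,s,2}$, with $\nu=n-n_j$. We have
$|\partial^\alpha\Pi^{\star,j}_\bb(\vec f\,)|\lesssim\sum_Qa_Qe_Qv_Q\one_{\w Q}$,
so by \eqref{e:syn1} it is enough to bound $\|\Sq_1(aev)\|_r$.

If $p_j<\infty$, then $\|\Sq_2e\|_{p_j}\lesssim\|\nabla^{n_j}f_j\|_{p_j}$ by
Lemma \ref{l:prim} and \eqref{e:LP}. Use
$\|\Sq_1(aev)\|_r\le\|\Sq_2e\|_{p_j}\|\Sq_2(av)\|_\rho$, and apply Proposition
\ref{p:key} to $a$ and the functions $f_i$, $i\ne j$.

If $p_j=\infty$, then $\rho=r$. Lemma \ref{l:prim} and \eqref{e:LP}, applied to
$\one_{\w Q}\nabla^{n_j}f_j$ for each $Q$, give
$[e]_{0,t,2}\lesssim\|\nabla^{n_j}f_j\|_\infty$ for $1<t<\infty$. Take $t$ so
large that $1/s_0=1/s+1/t$ defines an exponent $s_0>\sigma^j_+$. By the
Cauchy-Schwarz and H\"older inequalities,
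$[ae]_{\nu,s_0,1}\le[a]_{\nu,s,2}[e]_{0,t,2}$. Now apply Proposition
\ref{p:key} with $q=1$ to $ae$ and the functions $f_i$, $i\ne j$.

\subsubsection*{Inhomogeneous spaces}
For $\lambda<0$ the inhomogeneous norm of the target is the smaller one, and
there is nothing to prove. Let $0\le N\le\lambda\le n$. Write $\bb=\bb'+\bb''$,
where $\bb'$ is the part on cubes with $\ell(Q)\le1$. Then
\[
\|\bb'\|_{\dot f^{\mu-\lambda+N,-\nu}_s}\le\|\bb\|_{\dot f^{\mu,-\nu}_s},\qquad
\|\bb''\|_{\dot f^{N,0}_s}\le\|\bb\|_{\dot f^{\mu,-\nu}_s}.
\]
The first inequality is clear. For the second, $\mu\le\nu$ by \eqref{e:rel}, so
$\ell(R)^{-N}\le\ell(R)^{\nu-\mu}\le\ell(Q)^\nu\ell(R)^{-\mu}$ whenever
$1<\ell(R)\le\ell(Q)$. To bound the derivatives of order $N$, apply the
homogeneous estimate with $\kappa=N$: to $\bb'$ with the given $n_i$, and to
$\bb''$ with every $n_i$ replaced by $0$. \qed

\subsection{Proof of Proposition \ref{p:key}}\label{ss:key}
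Normalize $[a]_{n,s,q}=1$, put $F_i=\M(\nabla^{n_i}f_i)$, and let
$c_R=a_R\prod_i\avg{f_i}_{\w R}$. By the maximal theorem,
$\|F_i\|_{p_i}\lesssim\|\nabla^{n_i}f_i\|_{p_i}$.

If $n=0$, then $(\Sq_qc)^q\le\sum_Q|a_Q|^q\one_Q\inf_QF$ with
$F=\prod_iF_i^q$. By \eqref{e:JN}, Lemma \ref{l:carl} applies with $p=r/q$ and
$t=2p$, and H\"older's inequality gives the claim.

Let $n>0$ and $J=\{i:n_i>0\}$. By \eqref{e:void} we may assume $ns\le d$. Then
$s>\sigma$ means that $n_ip_i<ns$ for all $i\in J$; in particular these $p_i$
are finite. By Lemma \ref{l:poinc},
\[
|c_R|\one_R\lesssim\Big(\prod_{i\notin J}F_i\Big)
\sum_{(Q_i)\in\D^J}\Big(\prod_{i\in J}\ell(Q_i)^{n_i}\inf_{Q_i}F_i\Big)
|a_R|\one_R\,\one_{\{R\subset Q_i\ \forall i\in J\}}.
\]
Take the $\ell^q$ norm in $R$ and move it inside the sum. Since
$\sum_{i\in J}n_i/n=1$,
\[
\Big(\sum_{R\subset\bigcap_{i\in J}Q_i}|a_R|^q\one_R\Big)^{1/q}
\le\min_{i\in J}\Sq_{q,Q_i}a\le\prod_{i\in J}(\Sq_{q,Q_i}a)^{n_i/n}.
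\]
The sum over $(Q_i)$ now factors, and we obtain the pointwise inequality
\begin{equation}\label{e:factor}
\Sq_qc\lesssim\prod_{i\notin J}F_i\ \prod_{i\in J}
\Big(\sum_{Q\in\D}h^i_Q\inf_QF_i\Big),\qquad
h^i_Q=\big(\ell(Q)^n\,\Sq_{q,Q}a\big)^{n_i/n}.
\end{equation}
Fix $i\in J$ and let $t_i=ns/n_i>p_i$. The normalization says that
$\avg{h^i_Q}_{t_i,Q}\le1$. Moreover,
\[
\sum_{R\in\D(Q)}h^i_R\le(\Sq_{q,Q}a)^{n_i/n}\sum_{R\in\D(Q)}\ell(R)^{n_i}\one_R
\le2h^i_Q.
\]
By Lemma \ref{l:carl}, the $i$-th factor in \eqref{e:factor} has $L^{p_i}$ norm
$\lesssim\|F_i\|_{p_i}$. H\"older's inequality completes the proof. \qed

\section{Sharpness of the exponents}\label{s:sharp}

This section is not used in the proof of Theorem \ref{t:main}. Fix one of the
three estimates, and keep the notation $\lambda,\mu,\nu,\sigma_*$.

\begin{proposition}\label{p:sharp}
Let $1<s<\infty$ and $\nu s\le d$. Suppose that $s<\sigma_*$ or $\lambda>n$. For
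suitable $\beta_Q,\zeta_Q$, there are finitely supported symbols with
$\|\bb\|_{\dot F^{\mu,-\nu}_{s,2}}\lesssim1$ for which the operator has
arbitrarily large norm from $\prod_iW^{n_i,p_i}$ to $W^{\lambda,r}$. If
$s<\sigma_*$, the same holds with target $\dot W^{\lambda,r}$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be a finite family of dyadic cubes of the same side $\delta$,
whose union $E$ satisfies
\begin{equation}\label{e:thin}
\avg{\one_E}_{s,Q}\lesssim(\delta/\ell(Q))^\nu,\qquad Q\in\D.
\end{equation}
A single cube has this property, as $\nu s\le d$. Let $b_Q=\delta^{\mu-\nu}$ for
$Q\in\mathcal E$, and $b_Q=0$ otherwise.

\emph{The norm of the symbol.} By a covering argument, \eqref{e:thin} holds for
all cubes $Q$, and also with $E^*=\bigcup_{R\in\mathcal E}3\w R$ in place of
$E$. Let $R\in\mathcal E$, $\ell(Z)=2^i\delta$ and $\psi\in\Psi^{k+1}(Z)$. Taylor
expansion of the wider of $\psi,\varphi_R$ against the vanishing moments of the
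narrower gives
\[
|R||\psi(\varphi_R)|\lesssim2^{-|i|(k+1)}\min\{1,|R|/|Z|\}.
\]
The left side vanishes unless the smaller of $R,Z$ lies in the $3\w$-dilate of
the larger. Summing over $R$ and using $|\mu|\le k$, we get
$\ell(Z)^{-\mu}b^*_Z\lesssim\delta^{-\nu}2^{-|i|}\avg{\one_{E^*}}_{3\w Z}$.
Hence
\[
\Sq_{2,Q}\{\ell(Z)^{-\mu}b_Z^*\}\lesssim\delta^{-\nu}\M(\one_{E^*\cap3\w Q}).
\]
The maximal theorem and \eqref{e:thin} for $E^*$ give
$\|\bb\|_{\dot F^{\mu,-\nu}_{s,2}}\lesssim1$.

\emph{Test functions.} Fix nonzero real $\beta,\chi\in C_c^\infty((0,1)^d)$,
with $\chi\ge0$ and with $\beta$ annihilating polynomials of degree at most $k$.
Let $\beta_Q,\chi_Q$ be their $L^1$-normalized copies on $Q$, and let
$\zeta_Q=\chi_Q^{\otimes m}$. These are admissible after multiplying $\beta$ and
$\chi$ by a small constant. Put
\[
X=\sum_{Q\in\mathcal E}|Q|\chi_Q,\qquad B=\sum_{Q\in\mathcal E}|Q|\beta_Q.
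\]
The summands have disjoint supports, so $X$ and $B$ have $\dot W^{N,p}$ norms
comparable to $\delta^{-N}|E|^{1/p}$ for $N\ge0$. Take all $f_i=X$, except that
$f_j=B$ in the case of $\Pi^{\star,j}_\bb$. By \eqref{e:rel}, the output is
$c\,\delta^{\lambda-n}B$ for $\Pi_\bb$ and $c\,\delta^{\lambda-n}X$ for
$\Pi^{\star,j}_\bb$, with $c>0$ independent of $\mathcal E$.

\emph{The case $\lambda>n$.} Let $\mathcal E$ be a single cube, with
$\delta\to\infty$. Then $\prod_i\|f_i\|_{W^{n_i,p_i}}\lesssim|E|^{1/r}$, while
the output has $L^r$ norm comparable to $\delta^{\lambda-n}|E|^{1/r}$.

\emph{The case $s<\sigma_*$.} Here $\nu>0$. Let $\delta\to0$, and let
$\Delta\in[\delta,1]$ be the largest power of $2$ not exceeding
$\delta^{1-\nu s/d}$. Form $\mathcal E$ by choosing one cube of side $\delta$ in
each dyadic subcube of $[0,1)^d$ of side $\Delta$. Then
$|E|=(\delta/\Delta)^d\sim\delta^{\nu s}$. Condition \eqref{e:thin} holds for
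$\ell(Q)\le\Delta$, because $Q$ meets at most one cube of $\mathcal E$. It holds
for larger $Q$, because
\[
|E\cap Q|/|Q|\le|E|\min\{1,\ell(Q)^{-d}\}\lesssim(\delta/\ell(Q))^{\nu s}.
\]
Now $\prod_i\|f_i\|_{W^{n_i,p_i}}\lesssim\delta^{-n}|E|^{1/r}$, and the output
has norm $\gtrsim\delta^{-n}|E|^{1/r}$ in both $W^{\lambda,r}$ and
$\dot W^{\lambda,r}$. For $\lambda<0$, this is seen by pairing the output with
$B$ or $X$, respectively. So the ratio of output to input norms is $\gtrsim1$.

Since $s<\sigma_*$, the list defining $\sigma_*$ contains a pair $(N,p)$ with
$Np>\nu s$. The function attached to this pair is $X$: it is an input $f_i$ or,
for the pair $(\kappa,r')$, the function paired with the output. Replace it by a
fixed $Y\in C_c^\infty(\R^d)$ equal to $1$ on $[0,1]^d$. This changes only the
constant $c$, since $\chi_Q(X)$ and $\chi_Q(Y)$ are both positive constants for
$Q\in\mathcal E$. But the $W^{N,p}$ norm of that function drops from about
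$\delta^{-N}|E|^{1/p}$ to $O(1)$. The ratio is therefore
\[
\gtrsim\delta^{-N}|E|^{1/p}\sim\delta^{\nu s/p-N}\to\infty.\qedhere
\]
\end{proof}

\begin{remark}\label{r:last}
Consider \eqref{e:III} with $r<1$, $\kappa\ge1$, $s>1$ and $\nu s\le d$. In the
last example, the pairing of the output with $Y$ exceeds the product of the
input norms by a factor $\gtrsim\delta^{-\kappa}|E|^{1-1/r}\to\infty$. Thus,
outside the trivial range \eqref{e:void}, the estimate fails for every target
space that embeds continuously into distributions.
\end{remark}

\end{document}
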